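\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\No}{{\mathfrak N}}
\newcommand{\Nl}{{\mathcal N}}
\newcommand{\Rs}{{\mathcal R}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\inn}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\title{The domain of convergence of the discrete Bj\"orling algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

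\begin{document}

\begin{abstract}
B\"ucking and Matthes approximate the solution of the Bj\"orling problem by discrete minimal surfaces computed by cross-ratio evolution. We determine where this algorithm converges. If the initial curve is linear in curvature line coordinates, it converges on a parameter rectangle if and only if the Gauss map has a locally univalent extension to the interior of an explicit convex body, which is strictly larger than the rectangle. For arbitrary curves the same criterion holds up to a factor that tends to one as the rectangle shrinks, uniformly in the Gauss map.
\end{abstract}

\maketitle

\section{Introduction}
A real-analytic space curve and a real-analytic unit normal field along it determine a minimal surface. Finding this surface is the \emph{Bj\"orling problem}, a Cauchy problem for an elliptic equation. For the discrete minimal surfaces of Bobenko and Pinkall~\cite{BP96} the corresponding problem is solved by an explicit recursion: the discrete Gauss map is prescribed on a zig-zag in the lattice, and a cross-ratio condition yields its other values one after another.

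B\"ucking and Matthes~\cite{BM24} found initial values for which this recursion converges to the smooth solution in some neighborhood of a point of the curve. Earlier results of this kind concern conformal maps~\cite{Ma05} and isothermic surfaces~\cite{BM16}. All of them are discrete Cauchy--Kovalevskaya theorems, and none identifies the region of convergence. A numerical example in~\cite{BM24} shows the discrete surface breaking down far from the curve. For linear equations, the convergence of unstable schemes with analytic data goes back to Dahlquist~\cite{Da54}, see also~\cite{Ha88}.

In this article we give a necessary and sufficient condition for convergence. Regularity of the smooth surface on a parameter rectangle is not enough. The surface has to continue regularly over a larger convex body $K$ through the four corners of the rectangle, whose shape depends only on the angle between the curve and the curvature lines. This is a nonlinear counterpart of Runge's phenomenon for equidistant interpolation~\cite{Ru01}. The criterion is exact for lattices of congruent rectangles, which include the classical case of cross-ratio~$-1$ (Theorem~\ref{thm1}). For all other curves admitted in~\cite{BM24} it is asymptotically exact (Theorem~\ref{thm2}). We make no genericity assumption and no assumption on the type of the singularities. To our knowledge, no sharp criterion was known for any of these nonlinear discrete Cauchy problems.

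The algorithm, the body $K$ and the results are presented in Section~\ref{secCrit}. In Section~\ref{secCR} we rewrite the recursion, using the known relation of the cross-ratio equation to Hirota's discrete KdV equation and its linear system~\cite{Hi77,NC95}. Sufficiency is proved in Section~\ref{secConv} with weighted Fourier norms of the kind used in~\cite{DR88}. The main work is the proof of necessity in Section~\ref{secNec}. We show that convergence forces a certain transform of the data to be exponentially small. It is a nonlinear version of the Fourier--Bros--Iagolnitzer transform, see~\cite{Sj82}. We then continue this transform holomorphically in the mesh size to mesh size zero, where it becomes a Taylor coefficient of the Schwarzian derivative. The theorems follow in Section~\ref{secProofs}.

\section{From Bj\"orling data to a criterion for convergence}\label{secCrit}

\subsection{Representation formulas and the algorithm}
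Away from umbilics, a minimal surface has a conformal curvature line coordinate $p$ in which
\[
 d\F=\Re\Big[\frac{\rho(g,g)}{g'}\,dp\Big],\qquad \rho(z,z')=\big(1-zz',\,i(1+zz'),\,z+z'\big).
\]
The stereographically projected Gauss map $g$ is meromorphic and locally univalent. We call such functions \emph{regular}. If $q$ is half the Schwarzian derivative of $g$, then $\psi=(1,g)/\sqrt{g'}$ satisfies
\begin{equation}\label{eq:psi}
 \psi''+q\psi=0,\qquad \det(\psi,\psi')=1 .
\end{equation}
So $g$ extends regularly to a simply connected domain if and only if $q$ extends holomorphically.

Consider Bj\"orling data whose curve is nowhere tangent to a curvature line. By~\cite[Lemma~1]{BM24} they determine the curve $\phi=u+iv$ in the $p$-plane and the function $G_0=g\circ\phi$. We take $(\phi,G_0)$ as our data and normalize $\phi(0)=0$ and $\dot u,\dot v>0$, as in~\cite{BM24}. For a mesh size $\eps$ put
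\[
 h=\eps/2,\qquad a=\dot u,\qquad b=i\dot v,\qquad p(t,\eta)=u(t-\eta)+iv(t+\eta).
\]
The vertex $(m,n)\in\Z^2$ is placed at $(t,\eta)=((n+m)h,(n-m)h)$. The horizontal edge from $(m,n)$ to $(m+1,n)$ has the \emph{label} $a(m\eps+h)$, and the vertical edge to $(m,n+1)$ has the label $b(n\eps+h)$. We write $\Delta p$ for $\eps$ times the label. On a face, the indices $1$ and $2$ denote shifts in $m$ and $n$. The algorithm of~\cite[Section~2.4]{BM24} reads as follows.
\begin{enumerate}[(i)]
\item With $g'_m=(\dot G_0/\dot\phi)(m\eps)$, a continuous choice of roots, and $a,b$ evaluated at $m\eps+h$, set
\begin{equation}\label{eq:init}
 G_{m,m}=G_0(m\eps),\qquad
 G_{m,m+1}=\frac{a\sqrt{g'_{m+1}}\,G_{m,m}+b\sqrt{g'_m}\,G_{m+1,m+1}}{a\sqrt{g'_{m+1}}+b\sqrt{g'_m}} .
\end{equation}
\item Extend $G$, with values in $\C\cup\{\infty\}$, to both sides of this zig-zag by
\begin{equation}\label{eq:CR}
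 \frac{(G_1-G)(G_{12}-G_2)}{(G_2-G)(G_{12}-G_1)}=\frac{a^2}{b^2}.
\end{equation}
\item Starting from $\F_{0,0}=\F(0)$, sum the edge vectors
\begin{equation}\label{eq:Weier}
 \Delta\F=\Re\Big[\frac{(\Delta p)^2}{G'-G}\,\rho(G,G')\Big]=2(\Delta p)^2\frac{\Delta\No}{|\Delta\No|^2}.
\end{equation}
Here $G,G'$ are the values at the ends of the edge, and $\No$ is the inverse stereographic projection of $G$, see~\cite{BP96}.
\end{enumerate}
Data on $(-r,r)$ determine the values in $\Diamond_r=\{(t,\eta)\in\R^2:|t|+|\eta|<r\}$.

\begin{dfn}
The algorithm \emph{converges on} $\Diamond_r$ if, on every compact subset, the discrete surfaces exist for all small $\eps$ and converge uniformly with their first difference quotients to an immersion as $\eps\to0$.
\end{dfn}

\subsection{The convex body $K$ and the criterion}
Let $a_0=a(0)$ and $b_0=b(0)$. Then $\theta=\arg(a_0+b_0)\in(0,\frac\pi2)$ is the angle between the curve and a curvature line, and
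\[
 \Theta_0=\frac{b_0-a_0}{b_0+a_0}=e^{i(\pi-2\theta)}.
\]
We call $\pm1,\pm\Theta_0$ the \emph{corners} and denote the open rectangle they span by $R$. If $\phi$ is linear, then $p(t,\eta)=\phi(t+\Theta_0\eta)$, so $\Diamond_r$ corresponds to $rR$ in the complex plane of the curve parameter. For $\kappa\in\C$ define
\begin{gather}
 \Lambda(\kappa)=|\Re\omega|,\quad\text{where}\quad\sinh\omega=\Theta_0\sinh\kappa,\label{eq:disp}\\
 H(\kappa)=\sup_{s>0}\frac{\Lambda(s\kappa)}s,\qquad
 K=\{\zeta\in\C:\Re(\kappa\zeta)\le H(\kappa)\text{ for all }\kappa\}.\label{eq:K}
\end{gather}

\begin{thm}\label{thm1}
Let $\phi$ be linear and let $G_0$ be given on $(-r,r)$. The algorithm converges on $\Diamond_r$ if and only if $G_0$ extends to a regular function on the interior of $rK$.

In this case the discrete surfaces, and their first difference quotients at the midpoints of the edges, approximate the solution of the Bj\"orling problem with an error $\Or(\eps^2)$, uniformly on compact subsets.
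\end{thm}

\begin{thm}\label{thm2}
For every curve $\phi$ as above and every $\delta\in(0,1)$ there is $r_0>0$ such that the following holds for all $r\le r_0$ and all $G_0$.
\begin{enumerate}[(1)]
\item If $G_0$ extends regularly to the interior of $(1+\delta)rK$, then the algorithm converges on $\Diamond_r$ with an error $\Or(\eps^2)$.
\item If the algorithm converges on $\Diamond_r$, then $G_0$ extends regularly to the interior of $(1-\delta)rK$.
\end{enumerate}
\end{thm}

\begin{rmk}
By Lemma~\ref{lemK} below, $K$ is strictly convex and contains $\overline R$. For $\theta=\pi/4$, a numerical evaluation of~\eqref{eq:K} shows that $K$ reaches about $1.15$ times as far as the midpoints of the sides of the square $R$. For linear $\phi$ and $G_0(t)=(t-\zeta)^2$ with $\zeta\in\inn K\setminus\overline R$, the smooth surface is regular on the closure of $\Diamond_1$, but the algorithm does not converge on $\Diamond_1$. It converges in the whole plane exactly when the Schwarzian derivative of $g$ is entire, as for the catenoid.
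\end{rmk}

\subsection{Determination of the boundary of $K$}
We parametrize~\eqref{eq:disp} by a \emph{spectral parameter} $\ell$:
\begin{equation}\label{eq:AB}
 e^A=\frac{\ell-a_0}{\ell+a_0},\qquad e^B=\frac{\ell-b_0}{\ell+b_0},\qquad \kappa=\frac{A+B}2,\qquad\omega=\frac{B-A}2 .
\end{equation}
The function $e^{2\kappa}$ has degree two in $\ell$ and is invariant under $\ell\mapsto a_0b_0/\ell$. Let $Q=\{\kappa:\Lambda(\kappa)>|\Re\kappa|\}$. We have $\kappa\in Q$ if and only if $\Re A\cdot\Re B<0$, that is, if $\ell$ lies in the open second or fourth quadrant. Each of these quadrants is therefore mapped bijectively onto $Q/i\pi\Z$. With principal logarithms, the fourth quadrant corresponds to a component $Q_-\subset\{-\pi<\Im\kappa<0\}$ of $Q$. The other components are its translates.

Define $\zeta(\kappa)$ on $Q$ by $d\Lambda=\Re(\zeta\,d\kappa)$. On $Q_-$ one computes
\begin{equation}\label{eq:zeta}
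 \zeta=\frac{d\omega}{d\kappa}=\Theta_0\frac{\cosh\kappa}{\cosh\omega}=\Theta_0\frac{\ell^2+a_0b_0}{\ell^2-a_0b_0},\qquad
 \Big(\frac{d\zeta}{d\kappa}\Big)^2=\frac{(\zeta^2-1)^2(\zeta^2-\Theta_0^2)}{1-\Theta_0^2}.
\end{equation}
So $\zeta$ maps each component of $Q$ conformally onto the unit disc, and $\zeta\to\pm1$ corresponds to $|\Re\kappa|\to\infty$. Using $Q_-$, we regard $L=\omega-\kappa\zeta$ as a holomorphic function on the disc. Then $L'=-\kappa\ne0$, and both $L$ and $L'$ tend to zero at $\Theta_0$.

\begin{lemma}\label{lemChord}
Let a chord of the unit disc cut off an open arc that contains no corner. Then the second derivative of $\Re L$ along the chord has at most one zero, and such a zero is simple.
\end{lemma}
\begin{proof}
Let the chord run from $e^{i\alpha_1}$ to $e^{i\alpha_2}$, where $\alpha_1<\alpha_2$. Its direction is $\ee=ie^{i(\alpha_1+\alpha_2)/2}$. The zeros are the points where $\alpha=\arg(i\ee^2\,d\kappa/d\zeta)$ lies in $\pi\Z$. No corner lies to the right of the chord, so $\alpha$ has negative derivative by~\eqref{eq:zeta}. Hence the zeros are simple and persist when the chord is moved slightly. We may thus assume that its end points are not corners.

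The last formula in~\eqref{eq:zeta} is even in $\zeta$, so we may also assume that $[\alpha_1,\alpha_2]$ lies in $(-2\theta,0)$ or in $(0,\pi-2\theta)$. At $e^{i\alpha_1}$ that formula gives a negative multiple of $e^{3i\alpha_1}$. Therefore $\alpha$ starts at $\alpha_2-\alpha_1/2$ modulo $\pi$. Each corner sees the chord under the angle $(\alpha_2-\alpha_1)/2$, so $\alpha$ decreases by three times this angle and ends at $\alpha_1-\alpha_2/2$. Both values lie in $(-\pi,\pi)$.
\end{proof}

We call $\kappa\neq0$ a \emph{contact point} if $\Lambda(\kappa)=H(\kappa)$.

\begin{lemma}\label{lemK}
\begin{enumerate}[(1)]
\item The set $K=-K$ is strictly convex, and $H(\kappa)=\max_{\zeta\in K}\Re(\kappa\zeta)$. It contains the corners and otherwise lies in the open unit disc.
\item The contact points lie in $Q$, and $\zeta$ maps them bijectively onto $\partial K$ without the corners. A contact point $\kappa_0$ satisfies $\Re(\kappa_0\zeta(\kappa_0))=H(\kappa_0)<H(\kappa_0+i\pi j)$ for all integers $j\ne0$.
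\item Near $\zeta(\kappa_0)$ the boundary of $K$ is a real-analytic arc. Near $\kappa_0$ the function $H-\Lambda\geq0$ is real-analytic, vanishes precisely on a smooth arc, and has positive Laplacian.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Lambda$ is continuous, subharmonic, even and $i\pi$-periodic. It equals $|\Re(\Theta_0\kappa)|+\Or(|\kappa|^3)$ near $0$ and $|\Re\kappa|+\Or(1)$ everywhere. So for $|\kappa|=1$ the quotient $\Lambda(s\kappa)/s$ extends continuously to $0\le s\le\infty$. Hence $H$ is continuous and subharmonic. Being homogeneous of degree one, it is convex. It is thus the support function of $K$, and $K$ contains the corners.

Taking moduli in~\eqref{eq:disp} gives $\sinh^2\Lambda+\sin^2\Im\omega=\sinh^2\Re\kappa+\sin^2\Im\kappa$. As $\Theta_0$ is not real, we get $\Lambda<|\Re\kappa|$ for real $\kappa\ne0$, and $\Lambda>|\Re\kappa|$ for $\Im\kappa=\pm\pi/2$. Consequently
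\begin{equation}\label{eq:Hre}
 H(\kappa)=|\kappa|\quad(\kappa\in\R),\qquad H(\kappa)>|\Re\kappa|\quad(\kappa\notin\R).
\end{equation}
So contact points lie in $Q$. By convexity, $H$ increases strictly along vertical rays that leave the real axis. A contact point satisfies $H(\kappa)\le H(\kappa+i\pi j)$ for all $j$, so it has $|\Im\kappa|<\pi$.

At a contact point $\Lambda$ touches $H$ from below. Therefore $\zeta(\kappa)\in\partial K$ and $\Re(\kappa\zeta(\kappa))=H(\kappa)$. By~\eqref{eq:Hre}, $\Im\kappa$ and $\Im\zeta(\kappa)$ have opposite signs. Hence $\zeta$ is injective on the contact points, which also gives the strict inequality in~(2).

Depending on where the supremum in~\eqref{eq:K} is attained, the supporting line $\Re(\kappa\zeta)=H(\kappa)$ contains a corner or the image of a contact point on the ray through $\kappa$. The corners and the images of the contact points form a closed set, because $\zeta^2\to\Theta_0^2$ as $\kappa\to0$ and $\zeta^2\to1$ as $|\Re\kappa|\to\infty$. So $K$ is the convex hull of this set. By injectivity, the image of a contact point lies on only one supporting line.

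Suppose that $\partial K$ contains a maximal segment, lying on $\Re(\kappa\zeta)=H(\kappa)$. Then $\kappa\notin\R$, and by symmetry we may assume $\Im\kappa<0$. By~\eqref{eq:Hre} the segment lies in the upper half-plane. Each end point is thus either $\Theta_0$ or the image of a contact point in $Q_-$ on the ray through $\kappa$. In both cases $\Re L$ and its derivative along the segment vanish there. Rolle's theorem now contradicts Lemma~\ref{lemChord}. This proves (1) and~(2).

Away from the corners, the upper half of $\partial K$ lies on the regular analytic curve $\Re L=0$. By convexity, $\Re L$ vanishes to even order along a tangent. By Lemma~\ref{lemChord} this order is two. So the curvature is positive, and (3) follows because $\Lambda$ is harmonic on $Q$.
\end{proof}

\section{Cross-ratio evolution: lifts and auxiliary functions}\label{secCR}

\subsection{The linear system and the discrete KdV equation}
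Equation~\eqref{eq:CR} says precisely that $G$ has lifts $\Psi\in\C^2$, proportional to $(1,G)$, with $\det(\Psi,\Psi')=\Delta p$ on every edge. In terms of these lifts,
\begin{equation}\label{eq:Weier2}
 \Delta\F=\Re\big[\Delta p\,\hat\rho(\Psi,\Psi')\big],\qquad\text{while}\qquad d\F=\Re\big[\hat\rho(\psi,\psi)\,dp\big].
\end{equation}
Here $\hat\rho$ is the symmetric bilinear map with $\hat\rho((1,z),(1,z'))=\rho(z,z')$. On each face put
\[
 U=\frac{\det(\Psi,\Psi_{12})}{\eps(a+b)},\qquad V=\Big(\frac1a+\frac1b\Big)(U-1),\qquad \Theta=\frac{b-a}{b+a}.
\]
Then the components of $\Psi$ solve the system
\begin{equation}\label{eq:Lax}
 b\,\Phi_{12}+a\Big(1-\frac{b^2}{\ell^2}\Big)\Phi=(a+b)U\Phi_2,\qquad
 a\,\Phi_{12}+b\Big(1-\frac{a^2}{\ell^2}\Big)\Phi=(a+b)U\Phi_1
\end{equation}
for $\ell=\infty$. If $U\ne0$ and $\ell\ne0,\pm a,\pm b$, the values of $\Phi$ on one edge of a face determine the other two.

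We write $\Psi^j(t)$ and $U^j(t)$ for the values at the vertex, respectively the face center, $(t,jh)$. The face with center $(t,\eta)$ has the labels $a(t-\eta)$ and $b(t+\eta)$, which defines $\Theta(t,\eta)$. Let $\mathsf Df(t)=f(t+h)-f(t-h)$.

\begin{lemma}\label{lemLax}
For each such $\ell$, the system~\eqref{eq:Lax} is consistent if and only if
\begin{equation}\label{eq:KdV}
 V^{j+1}-V^{j-1}=\mathsf D\big(\Theta V^j/U^j\big).
\end{equation}
\end{lemma}
\begin{proof}
Let a vertex $O$ have the neighbors $E,N,W,S$. Using the labels of the four edges, put
\[
 s_E=\Phi_E/a,\quad s_N=\Phi_N/b,\quad s_W=-(1-a^2/\ell^2)\Phi_W/a,\quad s_S=-(1-b^2/\ell^2)\Phi_S/b.
\]
On each of the four faces at $O$, eliminate the vertex opposite to $O$ from~\eqref{eq:Lax}. This gives
\begin{align*}
 s_E-s_N&=\big[(\tfrac1a-\tfrac1b)/U\big]_{NE}\Phi_O,& s_N-s_W&=\big[(\tfrac1a+\tfrac1b)U\big]_{NW}\Phi_O,\\
 s_E-s_S&=\big[(\tfrac1a+\tfrac1b)U\big]_{SE}\Phi_O,& s_S-s_W&=\big[(\tfrac1a-\tfrac1b)/U\big]_{SW}\Phi_O.
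\end{align*}
Consistency means that both lines have the same sum. This holds for $U\equiv1$, and subtracting that case leaves~\eqref{eq:KdV}.
\end{proof}

For $\ell=\infty$, the system~\eqref{eq:Lax} implies that $\det(\Psi,\Psi')/\Delta p$ is the same on all edges of a face. So a nowhere vanishing solution $U$ of~\eqref{eq:KdV} with the initial values below yields the lifts of the solution of~\eqref{eq:init}--\eqref{eq:CR}. These lifts satisfy
\begin{equation}\label{eq:evPsi}
 \Psi^{j+1}-\Psi^{j-1}=(\Theta/U^j)\,\mathsf D\Psi^j .
\end{equation}

\subsection{Initial values}
As in~\cite{BM24}, we replace $t$ by a complex variable $\xi$. The values~\eqref{eq:init} lift to
\[
 \Psi^0=\psi\circ\phi,\qquad \Psi^1(\xi)=\frac{a\,\Psi^0(\xi-h)+b\,\Psi^0(\xi+h)}{(a+b)\,U^0(\xi)},\qquad a=a(\xi),\ b=b(\xi).
\]
On a convex domain where $a,b,1/(a+b)$ and $q\circ\phi$ are holomorphic, the functions $\Psi^1,U^0,U^1$ are holomorphic in $(\xi,h)$ near $h=0$. By~\eqref{eq:psi},
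\[
 \det(\psi(z),\psi(z+z'))=z'\big(1-\tfrac16q(z)z'^2+\Or(z'^3)\big).
\]
This gives, one after another,
\begin{equation}\label{eq:init2}
 U^0=1+\Or(h^2),\qquad\Psi^1=\psi(p(\cdot,h))+\Or(h^2),\qquad U^1=1+\Or(h^2).
\end{equation}
At order $\eps^2$, the function $q$ contributes $-\frac16(a+b)^2q$ to $U^0$ and $\big(\frac13(a+b)^2-\frac16(a^2+8ab+b^2)\big)q$ to $U^1$. Hence
\begin{equation}\label{eq:f}
 U^0-U^1=h^2f+\Or(h^3),\qquad f=-\tfrac43(a^2-ab+b^2)\,q\circ\phi+f_0,
\end{equation}
where $f_0$ is a polynomial in $a$, $b$, their derivatives and $1/(a+b)$. Note that $a_0^2-a_0b_0+b_0^2\ne0$, since its imaginary part is nonzero. So $f$ detects the singularities of $q$.

\subsection{A Riccati equation along the zig-zag}
For a solution of~\eqref{eq:Lax} define \emph{ratios} $x,y$ on the horizontal and vertical edges by
\[
 \Phi_1=(1+a/\ell)(1+x)\Phi,\qquad\Phi_2=(1+b/\ell)(1+y)\Phi.
\]
On a face we have $(1+y)(1+x_2)=(1+x)(1+y_1)$, and~\eqref{eq:Lax} becomes
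\begin{equation}\label{eq:xy}
 b(\ell+a)x_2-a(\ell-b)\frac y{1+y}=\ell(a+b)(U-1)=a(\ell+b)y_1-b(\ell-a)\frac x{1+x}.
\end{equation}
Let $y(\xi)$ be the ratio on the vertical edge that starts at $(\xi,0)$. Apply the first equation on the face $(\xi+h,0)$ and the second on the face $(\xi+2h,h)$. This expresses $y(\xi+2h)$ as a M\"obius transform of $y(\xi)$. With $\kappa$ as in~\eqref{eq:AB}, we write it as
\begin{equation}\label{eq:Ric}
 y(\xi+2h)-e^{2\kappa}y(\xi)=\kappa\,\Nl(y)(\xi).
\end{equation}
Here $\Nl$ is a convergent power series in $y(\xi)$, $U^0(\xi+h)-1$, $U^1(\xi+2h)-1$ and the deviations of the labels from $a_0,b_0$. It vanishes when the first three variables vanish, and its $y$-derivative vanishes at the origin.

For $\ell=0$ the M\"obius transformation is the identity. Therefore $\Nl$ stays holomorphic at $\kappa=0$ on the branch with $\ell(0)=0$, where $\kappa=-\ell(1/a_0+1/b_0)+\Or(\ell^3)$. Expanding~\eqref{eq:xy} to first order in $\ell$, we find on this branch
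\begin{equation}\label{eq:Nlimit}
 h^{-2}\Nl(h^2Y)\big|_{\kappa=h=0}=2(w-1)Y+wf,\qquad w=\frac{1/a+1/b}{1/a_0+1/b_0}.
\end{equation}

\section{Convergence for data that extend to $K$}\label{secConv}
From now on $a_0$ and $b_0$ are fixed. We call $\phi$ \emph{$\beta$-straight} if $a,b$ are holomorphic for $|\xi|<1/\beta$ and differ there from $a_0,b_0$ by at most $\beta$.

\subsection{Norms adapted to convex sets}
For a bounded convex set $\Pi\subset\C$ let $H_\Pi(k)=\sup_{\xi\in\Pi}\Re(k\xi)$. For a complex measure $\hat X$ on $\C$ put
\[
 X(\xi)=\int e^{k\xi}\,d\hat X(k),\qquad\|X\|_\Pi=\int e^{H_\Pi}\,d|\hat X|.
\]
If only the function $X$ is specified, we take the infimum over all representing measures. The norm dominates $\sup_\Pi|X|$. Products correspond to convolutions, and the norm is submultiplicative because $H_\Pi$ is subadditive. So we may substitute elements of small norm into convergent power series.

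\begin{lemma}\label{lemRep}
Let $X$ be holomorphic and bounded on the $2\varrho$-neighborhood of $\Pi$. Then $X$ is represented on $\Pi$ by a continuous density, depending linearly on $X$, with
\[
 |\hat X(k)|\le Ce^{-H_\Pi(k)-\varrho|k|}\sup|X|.
\]
The constant depends only on $\varrho$ and on a bound for $\Pi$.
\end{lemma}
\begin{proof}
Use Cauchy's formula on the boundary of the $\varrho$-neighborhood. At a boundary point $\zeta$ choose $n$ with $|n|=1$ and $\Re(n\zeta)=H_\Pi(n)+\varrho$, and insert $(\zeta-\xi)^{-1}=n\int_0^\infty e^{-sn(\zeta-\xi)}ds$. This gives a measure whose mass in the unit disc around $k$ obeys the stated bound. Convolve it with a radial mollifier. By the mean value property, this does not change $X$.
\end{proof}

\subsection{Stability}
Fix a closed disc $\Pi$ and $T,\delta>0$. For $0\le jh\le T$ let $\Pi_j=\Pi+(T-jh)(1+\delta)K$, with support function $H_j$ and norm $\|\cdot\|_j$. Since $\pm1\in K$, we have $\|X(\cdot\pm h)\|_{j+1}\le\|X\|_j$.

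\begin{lemma}\label{lemStab}
Let $M_{-1},M_0,M_1$ be $2\times2$ matrices depending affinely on $\Theta$, such that $M(\kappa,\Theta)=\sum_sM_se^{s\kappa}$ has trace $\pm2\Theta\sinh\kappa$ and determinant $-1$. Suppose that
\[
 X^{j+1}(\xi)=\sum_sM_s(\Theta(\xi,jh))\,X^j(\xi+sh)+\Rs^j(\xi),\qquad\|X^0\|_0\le C_0\eps^2,
\]
and that $\|\Rs^j\|_{j+1}\le C_0(\eps^3+\eps\|X^j\|_j)$ whenever $\|X^j\|_j\le\eps$. There is $\beta>0$, independent of $C_0$, such that $\max_j\|X^j\|_j=\Or(\eps^2)$ if $\phi$ is $\beta$-straight.
\end{lemma}
\begin{proof}
The matrix $M(0,\Theta)$ has the eigenvalues $\pm1$. It is thus conjugate to $M(0,\Theta_0)$ by a matrix that is holomorphic near $\Theta_0$ and equals the identity there. Multiply $X^j$ by this matrix, evaluated at $\Theta(\xi,jh)$. Changing the argument of a coefficient by $\Or(h)$ only changes $\Rs^j$ by an admissible term. So the recursion becomes
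\[
 X^{j+1}=M(h\partial_\xi,\Theta_0)X^j+\sum_{s=\pm1}(e^{sh\partial_\xi}-1)(c^j_sX^j)+\Rs^j .
\]
By Lemma~\ref{lemRep} we may take $e^{H_j}|\hat c_s^j|\le\bar c:=C\beta e^{-|k|}$. We use this recursion to define the measures $\hat X^j$.

Put $\kappa=hk$. The spectral radius of $M=M(\kappa,\Theta_0)$ is $e^{\Lambda(\kappa)}\le e^{H(\kappa)}$. For small $\kappa$ the eigenvalues are distinct. For all $\kappa$ we have $|M|\le Ce^{H(\kappa)}$, and the Cayley--Hamilton theorem gives $|M^n|\le C(n+1)e^{nH(\kappa)}$. Together these facts yield
\[
 |M^n|\le Ce^{n(1+\delta/2)H(\kappa)} .
\]
Moreover $H_j(k)-H_{j+1}(k)=(1+\delta)H(\kappa)$, and
\[
 |e^{\pm\kappa}-1|\,e^{-H(\kappa)}\sum_{n\ge0}e^{-n\delta H(\kappa)/2}\le C\qquad(\kappa\neq0).
\]
Let $S_n$ be the least upper bound of the positive measures $e^{H_j}|\hat X^j|$ for $j\le n$. Variation of constants gives
\[
 S_{n+1}\le C\Big(e^{H_0}|\hat X^0|+\sum_{j\le n}e^{H_{j+1}}|\hat\Rs^j|+\bar c*S_n\Big).
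\]
Integrate over $k$. For small $\beta$ the last term is absorbed by the left-hand side, since $S_n\le S_{n+1}$. The claim follows by induction from the discrete Gronwall inequality.
\end{proof}

\subsection{Approximation of the lifts}
For a bounded convex domain $D\ni0$ let
\[
 \Co(D)=\{(t,\eta)\in\R^2: t+|\eta|K\subset D\}.
\]
By Lemma~\ref{lemK}(1), $\Co(r\inn K)=\Diamond_r$.

\begin{prop}\label{propConv}
Fix a compact set $\Co'\subset\Co(D)$ and a compact set of parameters $\ell$ off the coordinate axes. There is $\beta>0$ such that the following holds for small $\eps$ whenever $\phi$ is $\beta$-straight and $G_0$ is regular on $D$.
\begin{enumerate}[(1)]
\item The algorithm is well defined on $\Co'$, and $\Psi=\psi\circ p+\Or(\eps^2)$ there.
\item Let $y$ be a holomorphic solution of~\eqref{eq:Ric} on $D$ with $|y|\le C_1\eps^2$. Then all ratios of the corresponding solution of~\eqref{eq:Lax} are $\Or(\eps^2)$ on $\Co'$, uniformly in $\ell$.
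\end{enumerate}
\end{prop}
\begin{proof}
We treat $\eta\ge0$. Reversing the recursions only changes the sign of the trace, so $\eta\le0$ is handled in the same way. For $(t,T)\in\Co(D)$ choose $\delta>0$ and a disc $\Pi$ around $t$ with $\Pi_0\subset D$. Finitely many of the resulting cones $\bigcup_j\Pi_j\times\{jh\}$ cover the lattice points of $\Co'$. On each cone we apply Lemma~\ref{lemStab} three times. The initial norms are bounded by Lemma~\ref{lemRep}.

First take $X^j=(V^{j+1},V^j)$. By~\eqref{eq:KdV} the matrix is $M=\left(\begin{smallmatrix}2\Theta\sinh\kappa&1\\1&0\end{smallmatrix}\right)$, and the remainder has norm $\Or(\eps\|X^j\|_j+\|X^j\|_j^2)$. With~\eqref{eq:init2} we obtain $U-1=\Or(\eps^2)$ in norm. In particular $U\neq0$, so the algorithm is well defined.

Next let $\psi^j=\psi(p(\cdot,jh))$. For small $\beta$, the point $\phi^{-1}(p(\xi,\eta))$ is close to $\xi+\Theta_0\eta$. Since $\Theta_0\in K$, the function $\psi^j$ is holomorphic and bounded on a neighborhood of $\Pi_j$ of fixed size. By Taylor's theorem, $\psi^{j+1}-\psi^{j-1}=\Theta\mathsf D\psi^j+\Or(\eps^3)$ and $\mathsf D\psi^j=\Or(\eps)$. So by~\eqref{eq:evPsi} the error $\mathcal E^j=\Psi^j-\psi^j$ satisfies
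\[
 \mathcal E^{j+1}-\mathcal E^{j-1}=\Theta\mathsf D\mathcal E^j+\Or(\eps^2)\mathsf D\mathcal E^j+\Or(\eps^3).
\]
Lemma~\ref{lemStab} and~\eqref{eq:init2} give~(1).

For (2), eliminate $U$ from~\eqref{eq:xy}. Together with the closing condition, this determines $(x_2,y)$ near zero as a holomorphic function of $(x,y_1)$. Its linear part is
\[
 x_2=-\Theta x+(1-\Theta)y_1,\qquad y=(1+\Theta)x+\Theta y_1.
\]
Let $X^j=(x,y)$ be the ratios on the edges between the rows $j$ and $j+1$, as functions of the $t$-coordinate of the midpoint. They obey a recursion with
\[
 M=\begin{pmatrix}-\Theta e^{-\kappa}&1-\Theta\\1+\Theta&\Theta e^{\kappa}\end{pmatrix}
\]
and a remainder as in the first step. By~\eqref{eq:xy} we have $\|X^0\|_0=\Or(\eps^2)$, so Lemma~\ref{lemStab} applies.
\end{proof}

\section{From convergence to analytic continuation of the data}\label{secNec}
The following statement contains the necessity parts of both theorems.

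\begin{prop}\label{propNec}
Consider a sequence of data, indexed by $\nu$, whose curves are $\beta_\nu$-straight with $\beta_\nu\to0$. Suppose that for each $\nu$ the algorithm converges on $\Diamond_r$. Let $r_\nu\le r$ be maximal such that $G_0$ extends regularly to $r_\nu\inn K$. Then $r_\nu\to r$.
\end{prop}

The proof is by contradiction and occupies this section. We mostly suppress the index $\nu$.

\subsection{Choice of a singular point and of parameters}\label{secPar}
By~\eqref{eq:Weier}, $\Delta\No=2(\Delta p)^2\Delta\F/|\Delta\F|^2$. Hence $G$ converges with its first difference quotients to an immersion into the sphere. By~\eqref{eq:CR} the limit satisfies $\partial_vG=\pm i\partial_uG$. The sign is constant, and it is positive on the initial curve by~\eqref{eq:init2}. So the limit is a regular extension of $g$ to $p(\Diamond_r)$. It follows that $G_0$ is regular on any given compact subset of $rR$ for large $\nu$.

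Suppose that the proposition fails. After passing to a subsequence and rescaling $t$ and $\eps$, we have $r_\nu\to1<r$. Some point of $r_\nu\partial K$ is singular for $q\circ\phi$. We may assume that these points converge to $\zeta_0\in\partial K$. The corners lie in $rR$, so $\zeta_0$ is not a corner. Let $\kappa_0$ be its contact point and $Q_0$ the component of $Q$ containing $\kappa_0$. Put
\[
 D=\inn\operatorname{conv}(K\cup\{\pm r_1\}),\qquad\text{so that}\qquad H_D(\kappa)=\max\{H(\kappa),r_1|\Re\kappa|\}.
\]
By strict convexity and~\eqref{eq:Hre}, we can choose the number $r_1\in(1,r)$ such that $D\subset\inn K\cup rR$ and $H_D=H$ near $\kappa_0$. For each $s<1$, the function $G_0$ is then regular on $sD$ for large $\nu$.

By Lemma~\ref{lemK}(3) there is a closed disc in $K$, with center $\xi_*$ and radius $d$, that meets $\partial K$ only at $\zeta_0$. Write $\kappa_0=\sigma_0\tau_0$ with $|\sigma_0|=1/d$ and $\tau_0>0$. Then
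\begin{equation}\label{eq:W}
 W(\sigma):=\log(ed|\sigma|)+\Re(\sigma\xi_*)-H_D(\sigma)\le\log(ed|\sigma|)-d|\sigma|\le0,
\end{equation}
and $W$ vanishes only at $\sigma_0$. For a large integer $N$ we study~\eqref{eq:Ric} with
\[
 h=\tau/N,\qquad\kappa=\sigma\tau,\qquad P=N\sigma ,
\]
where $\tau$, and hence the mesh size, may be complex. Put
\[
 \mu(\sigma,\tau)=\min_{j\in\Z}H_D(\sigma+i\pi j/\tau),\qquad\mu(\sigma,0)=H_D(\sigma).
\]

Lemma~\ref{lemK}(2) and convexity give $H_D(\sigma_0+i\pi j/\tau)\ge H_D(\sigma_0)+c|j/\tau|$ for $0<\tau\le\tau_0$, with some $c>0$. Such an inequality also holds for all small complex $\tau$, because $0\in D$. As $H_D$ is Lipschitz, we obtain
\begin{equation}\label{eq:mu}
 \mu(\sigma,\tau)=H_D(\sigma)
\end{equation}
for $\sigma$ near $\sigma_0$ and $\tau$ in a complex neighborhood of $[0,\tau_0]$. In particular $\sigma\tau\notin i\pi\Z\setminus\{0\}$ there.

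The branch points of $\ell(\kappa)$ are isolated and different from $0$ and $\kappa_0$. Within the above neighborhoods we can therefore choose a simply connected domain $\Omega$ containing $0$ and $\tau_0$, and a closed disc $\Sigma$ around $\sigma_0$, with the following property: the branch of $\ell(\sigma\tau)$ that vanishes at $\tau=0$ is holomorphic and finite near $\Sigma\times\overline\Omega$. Its germ at $(\sigma_0,\tau_0)$ determines a branch $\ell(\kappa)$ on $Q_0$, with values in the second or in the fourth quadrant. Finally, let $I\subset\Omega$ be a small compact real interval around $\tau_0$.

\subsection{Solutions of the Riccati equation obtained from the data}

\begin{lemma}\label{lemY}
Fix $s\in(0,1)$ and a compact set $Q'\subset Q_0$. Let $\nu$ be large, and let $N$ be large depending on $\nu$. Then there is a function $Y(\sigma,\tau)$, defined on $\Sigma\times\Omega$ and for $\tau\in I$, $\sigma\tau\in Q'$, with the following properties. The constants do not depend on $N,\sigma,\tau$.
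\begin{enumerate}[(1)]
\item $Y$ is locally Lipschitz in $\sigma$ with $|\partial_{\bar\sigma}Y|\le Ce^{-s^3N\mu}$. For $\sigma\in\Sigma$ it is holomorphic in $\tau\in\Omega$.
\item For $\tau\in I$ and $\sigma\tau\in Q'$, equation~\eqref{eq:Ric} has a holomorphic solution $y$ on $sD$ with $|y|\le Ch^2$ and $|h^{-2}y(0)-Y|\le Ce^{-s^3N\mu}$.
\item $Y(\sigma,0)=X(0)$, where $X$ is holomorphic on $sD$, $|X|\le C$, and
\[
 X'=Pw\,(X+f/2)-P\Rs/2,\qquad|\Rs|\le Ce^{-(s-s')s^2N\mu}\ \text{ on }s'\overline D\quad(0\le s'<s).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s_1\in(s,1)$. Use Lemma~\ref{lemRep} on $s_1D$ to represent $h^{-2}(U^0-1)$, $h^{-2}(U^1-1)$ and the deviations of the labels by measures that are holomorphic in $h$. Then $\Nl_h(X)=h^{-2}\Nl(h^2X)$ acts on measures and is holomorphic in $h$, also at $h=0$. Let $0\in\Pi\subset s_1D$. In the norm $\|\cdot\|_\Pi$, the element $\Nl_h(0)$ is bounded. On bounded sets, $\Nl_h$ has a Lipschitz constant $C'\beta_\nu+\Or(|h|^2)$, where $C'$ is independent of $\nu$. The choice $\Pi=\{0\}$ gives the total variation norm.

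Formally, \eqref{eq:Ric} with $y=h^2X$ reads $\hat X=\mm\,\widehat{\Nl_h(X)}$, where
\[
 \mm(k)=\frac{\kappa}{e^{2hk}-e^{2\kappa}}=\frac{\sigma\tau}{e^{2\tau k/N}-e^{2\tau\sigma}}
\]
has its poles at $P_j=N(\sigma+i\pi j/\tau)$. Let $\vartheta(k)=\vartheta_0(H_D(k)/(N\mu))$, where $\vartheta_0$ is smooth, equals $1$ on $[0,s^2]$ and vanishes on $[s,\infty)$. Since $H_D(P_j)\ge N\mu$, the product $\vartheta\mm$ is bounded independently of $N$ and $\nu$. So the truncated equation
\begin{equation}\label{eq:trunc}
 \hat X=\vartheta\mm\,\widehat{\Nl_h(X)}
\end{equation}
has a solution with $\|X\|_{sD}\le C$, by the contraction principle. We set $Y=X(0)$. We shall use repeatedly that a measure supported in $\{H_D\ge s^2N\mu\}$ satisfies
\begin{equation}\label{eq:high}
 \|\cdot\|_{s'D}\le e^{-(s-s')s^2N\mu}\,\|\cdot\|_{sD}\qquad(0\le s'\le s).
\end{equation}

(1) Regard $\mu$ as an independent variable near its actual value. Then $X$ is holomorphic in $(\sigma,\tau)$ and smooth in $\mu$. Differentiate~\eqref{eq:trunc} in $\mu$, and apply~\eqref{eq:high} with $s'=0$ to the term containing $\partial_\mu\vartheta$. In total variation this gives $\|\partial_\mu X\|\le Ce^{-s^3N\mu}+\frac12\|\partial_\mu X\|$. The claim follows, since $\mu$ is Lipschitz in $\sigma$ and, by~\eqref{eq:mu}, independent of $\tau$ on $\Sigma\times\Omega$.

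(3) For $\tau=0$ we have $\mm=P/(2(k-P))$. Put $\hat\Rs=(1-\vartheta)\widehat{\Nl_0(X)}$ and use~\eqref{eq:Nlimit} and~\eqref{eq:high}.

(2) The directions of the $P_j$, together with $\pm i$, form a compact countable set. Choose a convex polygon $\Pi$ between $sD$ and $s_1D$. After a slight rotation of $\Pi$, its support function is linear near each of these directions. So there are $\varrho>0$ and vertices $z_j$ of $\Pi$ with
\[
 H_\Pi(k)=\Re(kz_j)\qquad\text{for }|k-P_j|\le2\varrho N.
\]
We take $\varrho$ so small that these discs are disjoint and lie in $\{H_D\ge s^2N\mu\}$. By compactness, one $\varrho$ and finitely many polygons suffice for all parameters.

Define an operator $\mathcal T$ on measures through its action on the exponentials $e^{k\xi}$. If $|k-P_j|\ge\varrho N$ for all $j$, multiply by $\mm(k)$. If $|k-P_j|<\varrho N$, map $e^{k\xi}$ to
\[
 \mm(k)\big(e^{k\xi}-e^{kz_j+P_j(\xi-z_j)}\big)
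 =\frac{\mm(k)(k-P_j)}{2\pi i}\oint_{|k'-P_j|=2\varrho N}\frac{e^{kz_j+k'(\xi-z_j)}}{(k'-k)(k'-P_j)}\,dk' ,
\]
represented by the measure on the circle shown on the right. Here $|\mm(k)(k-P_j)|\le CN$. So $\mathcal T$ is bounded in $\|\cdot\|_\Pi$, independently of $N$ and $\nu$.

By the contraction principle, the equation
\[
 \hat X_1=\big(\vartheta\mm+\mathcal T\circ(1-\vartheta)\big)\widehat{\Nl_h(X_1)}
\]
has a solution with $\|X_1\|_\Pi\le C$. The functions $e^{P_j\xi}$ solve the homogeneous version of~\eqref{eq:Ric}, so $y=h^2X_1$ solves~\eqref{eq:Ric} exactly. The term containing $\mathcal T$ is supported in $\{H_D\ge s^2N\mu\}$. Subtracting~\eqref{eq:trunc}, we get $\|X_1-X\|\le\frac12\|X_1-X\|+Ce^{-s^3N\mu}$ in total variation.
\end{proof}

We now pass to a diagonal sequence. Let $\tilde\xi(\xi)=\int_0^\xi w$, which tends to the identity locally uniformly as $\nu\to\infty$, and write $f=\tilde f\circ\tilde\xi$. By~\eqref{eq:f} and the choice of $\zeta_0$, the Taylor series of $\tilde f$ at $\xi_*$ has radius of convergence at most $d+o(1)$. By the Cauchy--Hadamard formula, there are arbitrarily fast growing sequences $N=N_\nu$ with
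\begin{equation}\label{eq:lower}
 |\tilde f^{(N+1)}(\xi_*)|\ge(N+1)!\,d^{-N}e^{-o(N)}.
\end{equation}
Let $s=s_\nu\to1$, let $Q'$ exhaust $Q_0$, and let $\Co'\subset\Co(sD)$ exhaust $\Co(D)$. We do this so slowly that Lemma~\ref{lemY}, and Proposition~\ref{propConv} for the domain $sD$, apply to the $\nu$-th data. Then choose $N_\nu$ as in~\eqref{eq:lower}, and so large that
\begin{itemize}
\item all constants attached to the $\nu$-th data are $e^{o(N)}$;
\item all errors that vanish as $\eps\to0$ for fixed $\nu$ are $o(1)$ for $\eps=2\tau/N$, $\tau\in I$.
\end{itemize}
From here on, $o(\cdot)$ refers to $\nu\to\infty$ and is uniform on compact sets of parameters.

\subsection{A solution obtained from the discrete surface}
For $\tau\in I$ we use $\kappa=\sigma\tau\in Q_0$ as the variable. Convergence of the algorithm provides a second solution of~\eqref{eq:Lax}, which is holomorphic in $\kappa$.

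\begin{lemma}\label{lemZ}
For $\tau\in I$ there are functions $Z$, holomorphic in $\kappa$ on any given compact subset of $Q_0$ for large $\nu$, such that
\[
 h\log|Y-Z|\le-\max\{\Lambda(\kappa),\,r_1|\Re\kappa|\}+o(1).
\]
\end{lemma}
\begin{proof}
Fix a number $r'\in(r_1,r)$ and work on the closure of $\Diamond_{r'}$. Let $\tilde\Psi$ be the orthogonal projection of $\psi\circ p$ onto the line spanned by $\Psi$, and write $\Psi=c\,\tilde\Psi$. Since $G$ converges with its difference quotients, $\det(\tilde\Psi,\tilde\Psi')=(1+o(1))\Delta p$ on edges and $\det(\tilde\Psi,\tilde\Psi_{12})=(1+o(1))\eps(a+b)$ on faces. Thus $cc'=1+o(1)$ on edges, and $U=(1+o(1))\,c\,c_{12}$. Consequently, if $\Phi$ solves~\eqref{eq:Lax}, then $\Phi/c$ solves the system with $U=1$ and labels $a_0,b_0$, up to errors $o(1)$ in the coefficients.

Let $\tilde y$ be the vertical ratio of $\Phi/c$. Shifting the edge by one step in $m$ or $n$ acts on $\tilde y$ by a M\"obius transformation. The unperturbed system has the solutions $(1\pm a_0/\ell)^m(1\pm b_0/\ell)^n$. So this transformation is $o(1)$-close to one that fixes $0$ with multiplier $e^A$ or $e^B$, respectively.

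Suppose that $\ell$ lies in the fourth quadrant, so $\Re A<0<\Re B$. Prescribe $\tilde y=0$ on an edge next to $(0,r')$. Every vertical edge in $\Diamond_{r_1}$ is reached from there by increasing $m$ and decreasing $n$, and these steps are contractions near $0$. So this solution has $\tilde y=o(1)$ throughout $\Diamond_{r_1}$, and it is holomorphic in $\kappa$. If $\ell$ lies in the second quadrant, start at $(0,-r')$ instead. Let $h^2Z$ be the ratio of this solution $\Phi$ on the edge from $(0,0)$ to $(0,1)$.

Compare it with the solution $y$ from Lemma~\ref{lemY}(2). By Proposition~\ref{propConv}, on compact subsets of $\Co(D)$ we have $c=1+o(1)$, and that solution has $\tilde y=o(1)$ as well. Along a lattice path of length $\Or(N)$ in such a set, from the origin to $(m,n)$, the difference of the two ratios is multiplied by $e^{mA+nB+o(N)}$. Therefore
\[
 |y(0)-h^2Z|\,|e^{mA+nB}|\le e^{o(N)},\qquad\text{where } mA+nB=(\kappa t+\omega\eta)/h .
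\]
The set $\Co(D)$ contains the segments $\{t=0,\,|\eta|<1\}$ and $\{\eta=0,\,|t|<r_1\}$. This gives the claim with $h^{-2}y(0)$ in place of $Y$. We conclude by Lemma~\ref{lemY}(2), since $hN\mu=\min_jH_D(\kappa+i\pi j)\ge\max\{\Lambda,r_1|\Re\kappa|\}$.
\end{proof}

The maximum principle improves this bound.

\begin{lemma}\label{lemComp}
After shrinking $\Sigma$ and $I$, we have $|Y-Z|\le e^{-NH_D(\sigma)+o(N)}$ on $\Sigma\times I$.
\end{lemma}
\begin{proof}
On $Q_0$ define
\[
 \gamma(\kappa)=\min_jH_D(\kappa+i\pi j)-\Lambda(\kappa)\ge0,\qquad
 \uu(\kappa)=\Lambda(\kappa)+\limsup_{\nu\to\infty,\ \kappa'\to\kappa}\ \sup_{\tau\in I}\,h\log|Y-Z|(\kappa').
\]
The function $\uu$ is upper semicontinuous. By Lemma~\ref{lemZ} we have $\uu\le0$, and $\uu<0$ where $|\Re\kappa|$ is large. Near $\kappa_0$ we have $\gamma=H-\Lambda=H_D-\Lambda$. So it suffices to show that $\uu\le-\gamma$ there. We first establish the following principle.

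\smallskip
$(*)$ \emph{If $\vv$ is harmonic, $\uu+\vv$ has a local maximum at $\kappa_1$, and $\uu(\kappa_1)>-\gamma(\kappa_1)$, then $\uu+\vv$ is constant near $\kappa_1$.}
\smallskip

Choose a constant $c_1<\uu(\kappa_1)$ and a closed disc around $\kappa_1$ on which $-\gamma<c_1$. Fix the sign of $\omega$ by $\Re\omega=\Lambda$. By Lemma~\ref{lemY}(1), the $\bar\partial$-derivative of $(Y-Z)e^{\omega/h}$ is at most $e^{c_1/h}$ on the disc for large $\nu$. Subtracting its Cauchy transform, we obtain holomorphic functions and commit an error $\Or(e^{c_1/h})$. The upper limit, taken as in the definition of $\uu$, of subharmonic functions that are uniformly bounded above is subharmonic, see~\cite{Ra95}. So $\max\{\uu,c_1\}$ is subharmonic on the disc, and $(*)$ follows.

Next we show that $\uu<0$ wherever $\gamma>0$. If $\gamma(\kappa)=0$, then some $\kappa+i\pi j$ is a contact point and $\Lambda(\kappa)\ge r_1|\Re\kappa|$. So $\zeta(\kappa)$ lies on $\partial K$ and outside fixed neighborhoods of $\pm1$. By Lemma~\ref{lemK}(1), $\partial K$ divides the unit disc into $\inn K$ and four lunes, each of which ends at $1$ or $-1$. Hence $\{\gamma>0\}$ is connected. Its subset $\{\uu=0\}$ is closed, and it is open by $(*)$. It omits the points with large $|\Re\kappa|$, so it is empty.

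Now we use Lemma~\ref{lemK}(3). Let $\ee$ be a unit tangent of the arc $\{\gamma=0\}$ at $\kappa_0$, and put $\vv_0=-\varrho\Re\big((\kappa-\kappa_0)^2/\ee^2\big)$. Take a small closed disc $\mathcal B$ around $\kappa_0$, so that $\vv_0<0$ where the arc meets $\partial\mathcal B$. For small $\varrho>0$ we then have $\uu+\vv_0<0$ on $\partial\mathcal B$. Moreover $\vv_0-\gamma$ has a unique maximum on $\mathcal B$, which lies at $\kappa_0$ and is nondegenerate.

Let $\kappa_1$ be close to $\kappa_0$. Add to $\vv_0$ a small real-linear function of $\kappa-\kappa_0$, such that the resulting harmonic function $\vv$ has the same gradient as $\gamma$ at $\kappa_1$. Then $\kappa_1$ maximizes $\vv-\gamma$ on $\mathcal B$, and still $\uu+\vv<0$ on $\partial\mathcal B$. If $\uu(\kappa_1)>-\gamma(\kappa_1)$, then
\[
 \max_{\mathcal B}(\uu+\vv)>\max_{\mathcal B}(\vv-\gamma)\ge0 .
\]
So every maximum point of $\uu+\vv$ is interior and satisfies $\uu>-\gamma$. By $(*)$ these points form a set that is both open and closed in $\mathcal B$. This is impossible, as the set does not meet $\partial\mathcal B$.
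\end{proof}

\subsection{Continuation to mesh size zero}
Let $\chi$ be smooth, supported in the interior of $\Sigma$, and equal to $1$ near $\sigma_0$. Put
\[
 E(\sigma)=(ed\sigma)^Ne^{N\sigma\xi_*},\qquad
 J(\tau)=\int E\,Y\,\partial_{\bar\sigma}\chi\;d^2\sigma=-\int\chi\,E\,\partial_{\bar\sigma}Y\;d^2\sigma .
\]
Note that $|E|e^{-NH_D}=e^{NW}$. Below, $c$ denotes positive constants independent of $\nu$.

By the first formula, $J$ is holomorphic on $\Omega$. By the second formula, Lemma~\ref{lemY}(1), \eqref{eq:W} and~\eqref{eq:mu}, we have $|J|\le e^{o(N)}$ on $\Omega$. For $\tau\in I$ we may replace $Y$ by $Y-Z$ in the first formula, because $EZ$ is holomorphic. Since $W<0$ on the support of $\partial_{\bar\sigma}\chi$, Lemma~\ref{lemComp} gives $|J|\le e^{-cN}$ on $I$. The two-constants theorem~\cite{Ra95} states that $|J(0)|\le(\sup_I|J|)^\alpha(\sup_\Omega|J|)^{1-\alpha}$ for some $\alpha=\alpha(\Omega,I)\in(0,1)$. Thus
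\begin{equation}\label{eq:J0}
 |J(0)|\le e^{-cN}.
\end{equation}

It remains to compute $J(0)$. Let $\hat f$ be the density of $\tilde f$ on $sD$ given by Lemma~\ref{lemRep}. The function
\[
 \tilde X(\xi)=\frac P2\int\frac{e^{k\tilde\xi(\xi)}\,\hat f(k)}{k-P}\,d^2k
\]
solves $\tilde X'=Pw(\tilde X+f/2)$ and is bounded by $e^{o(N)}$ on $s^2\overline D$. Choose $\xi_1\in s^2\partial D$ with $\Re(\sigma\xi_1)=s^2H_D(\sigma)$. With $X$ and $\Rs$ from Lemma~\ref{lemY}(3), integration along the segment from $0$ to $\xi_1$ gives
\[
 (X-\tilde X)(0)=e^{-P\tilde\xi(\xi_1)}(X-\tilde X)(\xi_1)+\frac P2\int_0^{\xi_1}e^{-P\tilde\xi}\,\Rs\,d\xi .
\]
Both terms are bounded by $e^{-NH_D(\sigma)+o(N)}$. So we may replace $Y(\sigma,0)$ by $\tilde X(0)$ in the first formula for $J(0)$, with an error $\Or(e^{-cN})$. Since $\partial_{\bar\sigma}\tilde X(0)=-\frac\pi2NP\hat f(P)$, we get
\[
 J(0)=\frac{\pi N}2\int\chi\,E\,P\hat f(P)\,d^2\sigma+\Or(e^{-cN}).
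\]
On the support of $1-\chi$ we have $W+(1-s)H_D\le-c(1+|\sigma|)$ by~\eqref{eq:W}. So $\chi$ may be omitted with an error of the same kind, and we arrive at
\[
 J(0)=\frac{\pi}{2N}\Big(\frac{ed}N\Big)^N\tilde f^{(N+1)}(\xi_*)+\Or(e^{-cN}).
\]
By~\eqref{eq:lower} and Stirling's formula, $|J(0)|\ge e^{-o(N)}$. This contradicts~\eqref{eq:J0} and proves Proposition~\ref{propNec}.\qed

\section{Convergence of the discrete minimal surfaces: proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{secProofs}
Suppose that $\Psi=\psi\circ p+\Or(\eps^2)$. As $\hat\rho$ is symmetric and bilinear, $\hat\rho(\Psi,\Psi')$ differs by $\Or(\eps^2)$ from the value of $\hat\rho(\psi,\psi)$ at the midpoint of the edge. By~\eqref{eq:Weier2}, the difference quotients of the discrete surface approximate the derivatives of $\F\circ p$ with an error $\Or(\eps^2)$. Summation gives the same error for the surface itself. So Proposition~\ref{propConv}(1) implies convergence at the stated rate.

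\begin{proof}[Proof of Theorem~\ref{thm1}]
A linear curve is $\beta$-straight for every $\beta$. If $G_0$ is regular on $D=r\inn K$, then Proposition~\ref{propConv} applies to every compact subset of $\Co(D)=\Diamond_r$. The converse is Proposition~\ref{propNec} for a constant sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Replace $\phi(t)$, $G_0(t)$ and $\eps$ by $\phi(rt)/r$, $G_0(rt)$ and $\eps/r$. This leaves $G_{m,n}$ unchanged, scales the surfaces, and turns $\Diamond_r$ into $\Diamond_1$. The new curve is $\beta$-straight with $\beta\to0$ as $r\to0$.

For (1), apply Proposition~\ref{propConv} with $D=(1+\delta)\inn K$ and with $\Co'$ the closure of $\Diamond_1$. The required $\beta$ does not depend on $G_0$. If (2) failed for every $r_0$, there would be counterexamples with $r\to0$. After rescaling, they would contradict Proposition~\ref{propNec}.
\end{proof}

\begin{rmk}
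The results concern the initial values~\eqref{eq:init} and convergence with first difference quotients on both sides of the curve. We do not describe the discrete surfaces beyond the region of convergence. For nonlinear $\phi$, the exact region at a fixed scale $r$ also remains open.
\end{rmk}

\end{document}
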